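\documentclass[11pt]{amsart}
\usepackage{latexsym,amssymb}
\usepackage[centertags]{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\epsilon}
\def\dd{{\rm d}}
\def\CB{\mathcal{B}}
\def\CD{\mathcal{D}}
\def\CF{\mathcal{F}}
\def\CW{\mathcal{W}}
\def\CX{\mathcal{X}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\BS{\mathbb{S}}
\def\U{\mathbb{U}}
\def\Z{\mathbb{Z}}
\newcommand{\uur}{\underline{\underline{r}}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uw}{\underline{w}}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

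\begin{document}

\title[A Short Proof of the Continuum Limit of IFV Genealogies]{A Short Proof of the Continuum Space Limit of Interacting Fleming-Viot Genealogies on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Greven, Sun and Winter proved that the genealogy of the interacting Fleming-Viot process on $\Z$, viewed as a process of marked metric measure spaces and rescaled diffusively, converges in path space to the genealogy of the continuum-sites stepping stone model on $\R$. We give a short proof of their theorem, for all irreducible migration kernels with mean zero and finite variance and all convergent initial states. The mixed moments of the two processes obey one and the same formula, in which a lookdown system of finitely many particles is integrated against the initial state. Donsker's theorem and a hitting estimate for a single random walk then give convergence of the moments, and the formula also gives tightness of the polynomials. We need no compact containment condition, no local limit theorem, and no limit theorem for the type frequencies.
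\end{abstract}

\maketitle

{\tiny
\tableofcontents
}

\section{Introduction and main results}\label{S:intro}

A neutral population that migrates on $\Z$ and resamples within each colony forms large clusters of close relatives. On the diffusive scale its ancestral lines become coalescing Brownian motions. Greven, Sun and Winter \cite{GSW16} turned this picture into a limit theorem for the whole {\em evolving genealogy}: the genealogy process of the {\em interacting Fleming-Viot} (IFV) model converges to that of the {\em continuum-sites stepping stone model} (CSSM), which they built from the Brownian web. The aim of this paper is to derive their theorem from elementary facts about finitely many independent random walks.

\subsection{Background and Overview}
We first describe the argument, and then compare it with earlier work.

\step{Summary of results.}
The main result is Theorem~\ref{T:conv}, which is the convergence theorem of \cite[Section~1.5]{GSW16}. Its proof has four parts.
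\begin{itemize}
\item[(1)] Every mixed moment of the genealogy process is an integral, against the initial state, of an expectation for $n$ independent particles running {\em forward} in time. On the lattice this is read off from the generator. In the continuum it follows by reversing $n$ Brownian motions. See Section~\ref{S:moment}.
\item[(2)] The genealogy of the $n$ particles is a continuous function of the sets of times at which they resample. These sets converge to the meeting times of Brownian motions, so the moments converge. See Section~\ref{ss.fdd}.
\item[(3)] In a short time the particles move little and are unlikely to meet. Applied to a polynomial and to its square, this gives tightness of the polynomial along the process. See Section~\ref{ss.tight}.
\item[(4)] Countably many polynomials embed the state space homeomorphically in $\R^\N$. The limit process is given in advance and lives in the state space, so it is enough to prove convergence in $C([0,\infty),\R^\N)$. See Section~\ref{ss.end}.
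\end{itemize}
From \cite{GSW16} we take the definitions of the state space and of the two processes. The outside results we use are Donsker's theorem, Skorohod's representation, Kurtz's tightness criterion, basic semigroup theory, and three standard properties of the Brownian web, listed in Appendix~\ref{A:web}.

\step{History of the problem.}
Stepping stone models with a continuum of sites were constructed by duality in \cite{EF96,E97} and studied further in \cite{DEFKZ00}. Genealogies evolving in the space of metric measure spaces were introduced in \cite{GPW13}, and marks were added in \cite{DGP11}. The surveys \cite{SSS17,G19} discuss the theorem of \cite{GSW16}, and \cite{GdH26} treats continuum limits of genealogies on hierarchical groups. We know of no proof of the theorem other than the original one.

That proof \cite[Section~4]{GSW16} follows the ancestral lines backward. Its finite-dimensional part rests on an invariance principle for walks with delayed coalescence, to be adapted from \cite{NRS05}, and on the local central limit theorem, which is needed because the initial states converge only weakly. Tightness of polynomials comes from a coupling of two samples and a Taylor expansion. The most involved part is the compact containment condition. To verify it, the families in the population are given auxiliary types, and their sizes are controlled by a second limit theorem, for the measure-valued process, adapted from \cite{AS11}. In our proof the particles {\em start} from the initial state, so its weak convergence can be used as it stands. The invariance principle is proved in full, and part (4) removes the need for compact containment and for the second limit theorem.

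The tools are known ones, and our contribution is the way they are combined. The lookdown construction is due to Donnelly and Kurtz \cite{DK96}. It was used for spatial models in \cite{GLW05}, and for distance matrices and their martingale problems by Gufler \cite{Gu18}; see \cite{Gu16} for non-spatial invariance principles. Particles that copy types when they collide, and moment formulas under a $\sigma$-finite path measure, appear for the CSSM in \cite{DEFKZ00}. The principle behind (4) is that of functions which strongly separate points \cite[Corollary~3.9.2]{EK86}, developed in \cite{BK10,K16}. For a single random metric measure space it corresponds to \cite[Theorem~5]{DGP11} and \cite{L13}. The use of a function together with its square in (3) is borrowed from the proof of \cite[Theorem~3.9.4]{EK86}, and Appendix~\ref{A:hit} is a classical computation in the manner of \cite{S76}.

\step{Open problems.}
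We do not address the singular martingale problem for the limit, whose uniqueness is left open in \cite{GSW16}. Nor do we treat resampling rates of the order of the lattice spacing, where one expects coalescence to be governed by local time, as in \cite{DR08}.

\step{Outline of Section~\ref{S:intro}.}
Subsections~\ref{ss.mmm}--\ref{ss.CSSM} define the state space and the two processes. Subsection~\ref{ss.conv} states the theorem, and Subsection~\ref{ss.lookdown} states the moment formula.

\subsection{Marked Metric Measure Spaces}\label{ss.mmm}
A genealogy is a triple $\CX=(X,r,\mu)$. Here $(X,r)$ is a complete separable ultrametric space of individuals, and $\mu$ is a Borel measure on $X\times\R$ with $\mu(X\times B)<\infty$ for bounded $B$. The second coordinate, the {\em mark}, is the location. Two triples are identified if their supports are related by an isometry that preserves measure and marks, and $\U^\R$ denotes the resulting space. We write $\U^\R_1$, resp.\ $\U^\Z_1$, for the set of states in which $\mu(X\times\cdot)$ is Lebesgue measure, resp.\ counting measure on $\Z$.

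Let $\BS_n:=\R_+^{\binom n2}\times\R^n$. We write its points as $(\uur,\ux)$ and regard $\uur$ as a symmetric matrix with zero diagonal. The {\em sample measure} $\nu_n^\CX$ on $\BS_n$ is the image of $\mu^{\otimes n}$ under the map that records the mutual distances and the marks of $n$ individuals. Put
\[
\la\CX,f\ra:=\int_{\BS_n} f\,\dd\nu_n^\CX .
\]
We call $f$ a {\em test function} if it is bounded, uniformly continuous, and vanishes for $\ux$ outside a bounded set. We then call $\la\cdot,f\ra$ a {\em polynomial}. For $f$ on $\BS_n$ and $f'$ on $\BS_{n'}$, let $f\otimes f'$ be the product of $f$ evaluated at the first $n$ indices and $f'$ evaluated at the last $n'$. Then
\begin{equation}\label{product}
\la\CX,f\ra\la\CX,f'\ra=\la\CX,f\otimes f'\ra .
\end{equation}

The space $\U^\R$ carries the metrizable {\em marked Gromov-weak$^\#$ topology} of \cite[Section~1.2]{GSW16}. It is obtained by cutting off the marks and applying \cite[Definition~2.4]{DGP11}. Written out, $\CX_k\to\CX$ means that
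\begin{equation}\label{topology}
\psi(\ux)\,\nu_n^{\CX_k}\longrightarrow\psi(\ux)\,\nu_n^{\CX}\quad\mbox{weakly, for all $n\in\N$ and all $0\le\psi\in C_c(\R^n)$.}
\end{equation}

\subsection{Interacting Fleming-Viot (IFV) Genealogy Processes}\label{ss.IFV}
Fix a resampling rate $\gamma>0$ and an irreducible random walk kernel $a$ on $\Z$ with
\begin{equation}\label{acond}
\sum_{v\in\Z}a(0,v)v=0,\qquad \sigma^2:=\sum_{v\in\Z}a(0,v)v^2\in(0,\infty).
\end{equation}
Let $\bar a(0,v):=a(0,-v)$. For $i<j$, let $\theta_{ij}\uur$ be the matrix obtained from $\uur$ when individual $j$ is replaced by a copy of individual $i$. Define
\begin{equation}\label{A}
\begin{aligned}
Af(\uur,\ux):={}&2\sum_{i<j}\frac{\partial f}{\partial r_{ij}}(\uur,\ux)
+\sum_{j=1}^n\sum_{v\in\Z}\bar a(0,v)\big(f(\uur,\ux+ve_j)-f(\uur,\ux)\big)\\
&+2\gamma\sum_{i<j}1_{\{x_i=x_j\}}\big(f(\theta_{ij}\uur,\ux)-f(\uur,\ux)\big).
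\end{aligned}
\end{equation}

\begin{defi}[IFV genealogy process]\label{D:IFV}
An IFV genealogy process is a $\U_1^\Z$-valued process $\CX^{\rm FV}$ with continuous paths and a given initial state, such that
\begin{equation}\label{mp}
\la\CX^{\rm FV}_t,f\ra-\int_0^t\la\CX^{\rm FV}_s,Af\ra\,\dd s\quad\mbox{is a martingale}
\end{equation}
in the natural filtration, for all $n$ and all $f(\uur,\ux)=\phi(\uur)g(\ux)$ with $\phi\in C_b^1$ and $g$ finitely supported on $\Z^n$.
\end{defi}

This is the martingale problem of \cite[Section~1.3]{GSW16}, where the process is shown to exist. Our proof applies to any solution.

\subsection{Genealogy Processes of the Continuum-sites Stepping Stone Model}\label{ss.CSSM}
We recall the construction of \cite[Section~1.4]{GSW16}, using properties (W1)--(W3) of Appendix~\ref{A:web}. Fix $\CX^{\rm CS}_0=(X_0,r_0,\mu_0)\in\U_1^\R$ and disintegrate $\mu_0(\dd\xi\,\dd v)=\mu_0(\dd\xi\,|\,v)\,\dd v$. Let $\wh\CW$ be a Brownian web running backward in time. Let $A_t$ be the set of $x$ for which exactly one path $\hat f_{(x,t)}$ of $\wh\CW$ starts at $(x,t)$. By (W2) its complement is countable.

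By (W3), the positions $\hat f_{(x,t)}(0)$ with $t>0$ and $x\in A_t$ form a countable set, since each is reached from a rational starting point. Given $\wh\CW$, choose for each such position $v$ an ancestor $\xi(v)$ with law $\mu_0(\cdot\,|\,v)$, independently. For $t>0$ and $x,y\in A_t$, let $\tau$ be the time at which $\hat f_{(x,t)}$ and $\hat f_{(y,t)}$ coalesce, and put
\begin{equation}\label{rt}
r_t(x,y):=\begin{cases}2(t-\tau)&\mbox{if }\tau\ge0,\\
2t+r_0\big(\xi(\hat f_{(x,t)}(0)),\xi(\hat f_{(y,t)}(0))\big)&\mbox{if }\tau<0.\end{cases}
\end{equation}
By (W3) again, Euclidean convergence in $A_t$ implies convergence for $r_t$. So the completion of $(A_t,r_t)$ is separable and carries the image of Lebesgue measure.

\begin{defi}[CSSM genealogy process]
For $t>0$, the state $\CX^{\rm CS}_t\in\U_1^\R$ is this completion, with the individual $x$ marked by $x$. Thus
\begin{equation}\label{polyCS}
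\la\CX^{\rm CS}_t,f\ra=\int_{\R^n}f\big((r_t(y_i,y_j))_{i<j},\uy\big)\,\dd\uy .
\end{equation}
\end{defi}

\subsection{Convergence of Rescaled IFV Genealogies}\label{ss.conv}
For $\eps>0$, let $S_\eps:\U^\R\to\U^\R$ multiply distances by $\eps^2$, and marks and masses by $\eps/\sigma$.

\begin{theorem}[Continuum space limit, \cite{GSW16}]\label{T:conv}
Let $a$ be irreducible and satisfy \eqref{acond}. For $\eps>0$ let $\CX^{{\rm FV},\eps}$ be an IFV genealogy process, and suppose that $S_\eps\CX^{{\rm FV},\eps}_0\to\CX_0^{\rm CS}\in\U_1^\R$ as $\eps\to0$. Then $\CX^{\rm CS}$ has almost surely continuous paths, and
\[
\big(S_\eps\CX^{{\rm FV},\eps}_{\eps^{-2}t}\big)_{t\ge0}\ \underset{\eps\to0}{\Longrightarrow}\ \big(\CX^{\rm CS}_t\big)_{t\ge0}\qquad\mbox{in }C([0,\infty),\U^\R).
\]
\end{theorem}

\begin{remark}[Irreducibility]
This assumption is tacit in \cite{GSW16}, where it enters through the local limit theorem, and the statement is false without it. Suppose that the steps of $a$ generate $d\Z$ with $d\ge2$, and start with all distances zero. Individuals in different residue classes are then at rescaled distance $2t$ at time $t$. In any limit, at least half of the pairs sampled from $[0,\delta]$ are therefore at distance $2t$. For the CSSM the expected proportion of such pairs tends to $0$ with $\delta$.
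\end{remark}

\begin{remark}[Slow resampling]
The size of $\gamma$ matters only in \eqref{miss} below. The proof therefore also covers rates $\gamma=\gamma_\eps$ with $\gamma_\eps/\eps\to\infty$.
\end{remark}

\subsection{A Lookdown Formula for the Moments}\label{ss.lookdown}
We let $\eps=0$ stand for the continuum. For $0<\eps\le1$ put
\[
\CX^\eps_t:=S_\eps\CX^{{\rm FV},\eps}_{\eps^{-2}t},\qquad \Z_\eps:=\tfrac\eps\sigma\Z,\qquad \lambda_\eps:=\tfrac\eps\sigma\sum_{x\in\Z_\eps}\delta_x,
\]
and put $\CX^0:=\CX^{\rm CS}$, $\Z_0:=\R$ and $\lambda_0:=$ Lebesgue measure. The marks of $\CX^\eps_t$ are distributed according to $\lambda_\eps$, and the product measure $\lambda_\eps^n$ is invariant under translations by $\Z_\eps^n$.

Consider {\em levels} $1,\dots,n$. An {\em arrow configuration} is a family $Z=(Z_{ij})_{i<j}$ of pairwise disjoint closed subsets of $[0,\infty)$, none containing $0$. The {\em line} from $(j,t)$ starts on level $j$ at time $t$ and runs backward in time. Whenever it is on a level $l$ at a time in $Z_{il}$ with $i<l$, it moves to level $i$. It makes at most $n-1$ moves, and two lines that reach the same level stay together. Given an initial matrix $\uur$, define the matrix $R_t$ by
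\begin{equation}\label{Rt}
R_t(i,j):=\begin{cases}2(t-\tau)&\mbox{if the lines from $(i,t)$ and $(j,t)$ merge at time }\tau,\\
2t+r_{i'j'}&\mbox{if they are on levels $i'\ne j'$ at time }0.\end{cases}
\end{equation}
If $Z$ is locally finite, $R$ has an equivalent forward description:
\begin{equation}\label{forward}
\begin{gathered}
R_0=\uur,\quad\mbox{the off-diagonal entries grow at speed $2$,}\\
\mbox{and $\theta_{ij}$ is applied at each time in $Z_{ij}$.}
\end{gathered}
\end{equation}

\begin{defi}[Lookdown system]\label{D:lookdown}
Let $\uur\in\R_+^{\binom n2}$ and $\ux\in\Z_\eps^n$. The particle on level $j$ follows the path $x_j+W^\eps_j$, where $W^\eps_1,\dots,W^\eps_n$ are independent and start at $0$.
\begin{itemize}
\item If $\eps>0$, then $W^\eps_j$ jumps by $\eps v/\sigma$ at rate $\eps^{-2}\bar a(0,v)$. Each pair $i<j$ has an independent Poisson clock of rate $2\gamma\eps^{-2}$, and $Z^\eps_{ij}$ is the set of its rings at which particles $i$ and $j$ are at the same site.
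\item If $\eps=0$, then $W^0_j$ is a standard Brownian motion, and $Z^0_{ij}$ is the set of all times at which particles $i$ and $j$ meet. Here we take $x_1,\dots,x_n$ distinct.
\end{itemize}
Define $R^\eps$ from $Z^\eps$ and $\uur$ by \eqref{Rt}, and put $\Xi^\eps_t:=(R^\eps_t,\ux+W^\eps_t)\in\BS_n$.
\end{defi}

The sets $Z^0_{ij}$ are almost surely disjoint. Indeed, the difference processes of two distinct pairs form a nondegenerate planar Brownian motion, which does not hit points. For all $\eps\ge0$, each $W^\eps_j$ is a martingale with variance $t$ at time $t$, and the first $l$ levels evolve without reference to the higher ones.

Now let $t_1\ge\dots\ge t_k>0$, and let $f_m$ be a test function on $\BS_{n_m}$ for $1\le m\le k$. Split the levels $1,\dots,n:=n_1+\dots+n_k$ into consecutive blocks $I_1,\dots,I_k$ of sizes $n_1,\dots,n_k$, and put $t(j):=t_m$ for $j\in I_m$. Thus later samples occupy lower levels. Define
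\begin{equation}\label{F}
F^\eps(\uur,\ux):=\E_{\uur,\ux}\Big[\prod_{m=1}^kf_m\big(\Xi^\eps_{t_m}|_{I_m}\big)\Big],
\end{equation}
where $|_{I}$ denotes restriction to the indices in $I$.

\begin{proposition}[Moment formula]\label{P:moment}
For every $\eps\ge0$,
\begin{equation}\label{moment}
\E\Big[\prod_{m=1}^k\la\CX^\eps_{t_m},f_m\ra\Big]=\la\CX^\eps_0,F^\eps\ra .
\end{equation}
\end{proposition}

\subsection{Outline}
Section~\ref{S:moment} proves Proposition~\ref{P:moment}, and Section~\ref{S:conv} deduces Theorem~\ref{T:conv}. Appendix~\ref{A:web} lists the facts we quote on the Brownian web. Appendix~\ref{A:hit} contains the hitting estimate.

\section{Proof of Proposition~\ref{P:moment}}\label{S:moment}

\subsection{The Lattice}
Fix $\eps>0$, and let $(\CF_t)$ be the filtration of $\CX^\eps$. By \eqref{forward}, $\Xi^\eps$ is the Markov process whose generator $A_\eps$ is the rescaled form of \eqref{A}. We denote its semigroup by $T^\eps_t$, for any number of levels. Let $\CB$ be the Banach space of functions on $\R_+^{\binom n2}\times\Z_\eps^n$ that are uniformly continuous in $\uur$ for each $\ux$ and have finite norm
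\[
\|f\|_\eps:=\int\sup_{\uur}|f(\uur,\ux)|\,\lambda_\eps^n(\dd\ux).
\]
It contains the test functions, and $|\la\CX^\eps_t,f\ra|\le\|f\|_\eps$. We claim that
\begin{equation}\label{onetime}
\E\big[\la\CX^\eps_{s+t},f\ra\,\big|\,\CF_s\big]=\la\CX^\eps_s,T^\eps_tf\ra\qquad\mbox{for all $s,t\ge0$ and $f\in\CB$.}
\end{equation}

\step{Step 1 (The semigroup).}
Growth of the distances alone defines a strongly continuous contraction semigroup on $\CB$. Let $\CD$ be the span of the products $\phi(\uur)g(\ux)$ with $\phi\in C_b^\infty$ and $g$ finitely supported. It is dense, invariant under this semigroup, and contained in the domain of its generator. Hence it is a core \cite[Proposition~1.3.3]{EK86}.

The clocks of $\Xi^\eps$ ring at a constant total rate. At a ring, either one coordinate of $\ux$ is translated, or $\theta_{ij}$ is applied provided $x_i=x_j$. Each of these maps acts as a contraction on $\CB$. So the jumps are a bounded perturbation, and $T^\eps$ is a strongly continuous contraction semigroup on $\CB$ whose generator $A_\eps$ has the core $\CD$.

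\step{Step 2 (Proof of \eqref{onetime}).}
For $G\in\CF_s$, the linear functionals $m_u(f):=\E[1_G\la\CX^\eps_{s+u},f\ra]$ on $\CB$ have norm at most $1$. By \eqref{mp},
\[
m_u(f)=m_0(f)+\int_0^um_v(A_\eps f)\,\dd v
\]
for $f\in\CD$, and hence for all $f$ in the domain of $A_\eps$. By density, $u\mapsto m_u(f)$ is continuous for every $f\in\CB$. It follows that for $f\in\CD$ the function $u\mapsto m_u(T^\eps_{t-u}f)$ has derivative zero on $[0,t]$. Thus $m_t(f)=m_0(T^\eps_tf)$, which extends to $f\in\CB$ and gives \eqref{onetime}.

\step{Step 3 (Several times).}
Put $g_1:=f_1$ and $g_m:=(T^\eps_{t_{m-1}-t_m}g_{m-1})\otimes f_m$. Condition successively on $\CF_{t_2},\dots,\CF_{t_k},\CF_0$. By \eqref{onetime} and \eqref{product}, the left side of \eqref{moment} equals $\la\CX_0^\eps,T^\eps_{t_k}g_k\ra$. The levels in $I_1\cup\dots\cup I_m$ form a lookdown system of their own for each $m$. So the same conditioning, applied to $\Xi^\eps$ in \eqref{F}, gives $F^\eps=T^\eps_{t_k}g_k$. \qed

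\subsection{The Continuum}
Let $\eps=0$. The times $t(j)$ do not increase with $j$, and lines only move down. Hence the product in \eqref{F} involves the path $\beta_j:=x_j+W^0_j$ only on $[0,t(j)]$.

\step{Step 1 (Time reversal).}
The heat kernel is symmetric. So a Brownian motion on $[0,t(j)]$ whose starting point is integrated against Lebesgue measure is a backward Brownian motion whose position $y_j$ at time $t(j)$ is integrated against Lebesgue measure. Together with $\mu_0(\dd\xi\,\dd x)=\mu_0(\dd\xi\,|\,x)\,\dd x$, this gives
\begin{equation}\label{reversed}
\la\CX_0^0,F^0\ra=\int_{\R^n}\E^{\uy}\Big[\prod_{m=1}^kf_m\big(R^0_{t_m}|_{I_m},\uy|_{I_m}\big)\Big]\,\dd\uy .
\end{equation}
Under $\P^{\uy}$ the $\beta_j$ are independent Brownian motions running backward from $(y_j,t(j))$. Given these paths, individuals $\xi_j$ are drawn independently with laws $\mu_0(\cdot\,|\,\beta_j(0))$. The matrices $R^0_{t_m}|_{I_m}$ are built from the meeting times of the $\beta_j$ and the initial matrix $(r_0(\xi_i,\xi_j))_{i<j}$. For almost every $\uy$, the meeting times almost surely form an arrow configuration, because they do so before the reversal.

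\step{Step 2 (The lines are coalescing Brownian motions).}
Let $Y_j(s):=\beta_l(s)$, where $l$ is the level at time $s$ of the line from $(j,t(j))$, and run time backward. The lines change level finitely often, at stopping times at which the old and the new particle are in the same place. So the $Y_j$ are continuous. By the strong Markov property, between these times lines on different levels move as independent Brownian motions. If lines on levels $i<l$ meet, the time lies in $Z^0_{il}$. The upper line then moves to level $i$, while the lower one stays there because the sets of arrows are disjoint. Thus $Y_1,\dots,Y_n$ are coalescing Brownian motions, and two of them coalesce exactly when their lines merge.

Lines that have not merged by time $0$ end on distinct levels and at distinct positions $v$. They receive conditionally independent ancestors with laws $\mu_0(\cdot\,|\,v)$. Comparing \eqref{Rt} with \eqref{rt} and using (W1), we see that the matrices $R^0_{t_m}|_{I_m}$, $m\le k$, have the same joint law as the matrices $(r_{t_m}(y_i,y_j))_{i,j\in I_m}$, $m\le k$. By \eqref{polyCS} and Fubini's theorem, \eqref{reversed} is the left side of \eqref{moment}. \qed

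\section{Proof of convergence of Rescaled IFV Genealogies}\label{S:conv}

Throughout this section $\eps$ tends to $0$ along an arbitrary sequence.

\subsection{Convergence of Finite-dimensional Distributions}\label{ss.fdd}
We first treat the lookdown system, and then integrate against the initial state.

\begin{lemma}[Convergence of the lookdown system]\label{L:lookdown}
Let $(\uur^\eps,\ux^\eps)\to(\uur,\ux)$, where $\ux^\eps\in\Z_\eps^n$ and $x_1,\dots,x_n$ are distinct. Then $F^\eps(\uur^\eps,\ux^\eps)\to F^0(\uur,\ux)$.
\end{lemma}

\begin{proof}
By the theorems of Donsker and Skorohod we may assume that $W^\eps\to W^0$ locally uniformly, almost surely. It suffices to prove the claim along a subsequence of any given subsequence.

\step{Step 1 (The arrows converge).}
We show that along a subsequence, almost surely, for all $i<j$:
\begin{itemize}
\item[(a)] every limit point of times $s^\eps\in Z^\eps_{ij}$ lies in $Z^0_{ij}$;
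\item[(b)] every open interval that meets $Z^0_{ij}$ meets $Z^\eps_{ij}$ for all small $\eps$.
\end{itemize}
Let $D^\eps$ be the difference of the positions of particles $i$ and $j$. It vanishes on $Z^\eps_{ij}$, so (a) follows from uniform convergence.

For (b), fix rationals $0\le p<q$ and $h>0$. Let $B^\eps$ be the event that $Z^0_{ij}$ meets $[p,q]$ but $Z^\eps_{ij}$ misses $[p,q+h]$. For $\eta>0$, let $H$ be the first time $s\ge p$ with $|D^\eps_s|\le\eta$. If $Z^0_{ij}$ meets $[p,q]$ and $\sup_{s\le q}|D^\eps_s-D^0_s|\le\eta$, then $H\le q$. Use the strong Markov property of $D^\eps$ and its clock at $H$, and Lemma~\ref{L:hit} with $|z|\le\sigma\eta/\eps$ and $t=h\eps^{-2}$. For $\eps^2\le h$ we get
\begin{equation}\label{miss}
\P(B^\eps)\le\P\Big(\sup_{s\le q}|D^\eps_s-D^0_s|>\eta\Big)+C\,\frac{\eps/\gamma+\sigma\eta}{\sqrt h}.
\end{equation}
Letting $\eps\to0$ and then $\eta\to0$ shows that $\P(B^\eps)\to0$. Choose a subsequence along which these probabilities are summable for each of the countably many choices of $(i,j,p,q,h)$. The Borel-Cantelli lemma gives (b).

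\step{Step 2 (The distances converge).}
Fix $t>0$. Almost surely the sets $Z^0_{ij}\cap[0,t]$ are disjoint compact null sets containing neither $0$ nor $t$. We can therefore cut $[0,t]$ into finitely many intervals whose endpoints lie in none of these sets, and each of which meets at most one of them. By (a) and (b), for small $\eps$ the set $Z^\eps_{ij}$ avoids the endpoints and meets the same intervals as $Z^0_{ij}$. Moreover, its last point in each of these intervals converges to the last point of $Z^0_{ij}$ there.

In an interval that contains only arrows of the pair $(i,j)$, a line on level $j$ leaves that level at the last arrow, and no line enters level $j$. Erasing all the other arrows in the interval thus changes no line started at time $t$. After this erasure, in $Z^\eps$ and in $Z^0$, the description \eqref{forward} applies to both. It shows that $R^\eps_t$ and $R^0_t$ arise from $\uur^\eps$ and $\uur$ by the same finite sequence of maps $\theta_{ij}$, applied at converging times. Hence $\Xi^\eps_t\to\Xi^0_t$ almost surely, and bounded convergence in \eqref{F} finishes the proof.
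\end{proof}

\begin{proposition}[Finite-dimensional distributions]\label{P:fdd}
For all test functions $f_1,\dots,f_k$ and all times $t_1,\dots,t_k\ge0$,
\[
\big(\la\CX^\eps_{t_m},f_m\ra\big)_{m\le k}\Longrightarrow\big(\la\CX^0_{t_m},f_m\ra\big)_{m\le k}.
\]
\end{proposition}

\begin{proof}
The entries with $t_m=0$ are deterministic and converge by assumption. All entries are bounded uniformly in $\eps$, so it suffices to show that mixed moments at positive times converge. Repetitions are allowed in Proposition~\ref{P:moment}, so we must show that $\la\CX^\eps_0,F^\eps\ra\to\la\CX^0_0,F^0\ra$.

Let $\psi_L\in C_c(\R^n)$ take values in $[0,1]$ and equal $1$ on $[-L,L]^n$. By \eqref{topology}, the finite measures $\psi_L\nu_n^{\CX_0^\eps}$ converge weakly to $\psi_L\nu_n^{\CX^0_0}$, under which the marks are almost everywhere distinct. Normalize these measures and apply Skorohod's representation. Since the $F^\eps$ are uniformly bounded, Lemma~\ref{L:lookdown} gives
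\[
\la\CX^\eps_0,\psi_LF^\eps\ra\longrightarrow\la\CX^0_0,\psi_LF^0\ra .
\]
To remove the cutoff, put $\uw:=(W^\eps_j(t(j)))_{j\le n}$. There are constants $c$ and $M$ such that $|F^\eps(\uur,\ux)|\le c\,\P(\ux+\uw\in K)$, where $K:=[-M,M]^n$. Translation invariance of $\lambda^n_\eps$ and Chebyshev's inequality give, for $L>M$ and all $\eps\ge0$,
\[
|\la\CX^\eps_0,(1-\psi_L)F^\eps\ra|\le c\,\lambda_\eps^n(K)\,\P\Big(\max_j|w_j|>L-M\Big)\le\frac{c\,\lambda^n_\eps(K)\,nt_1}{(L-M)^2}.
\]
This tends to $0$ as $L\to\infty$, uniformly in $\eps\in[0,1]$.
\end{proof}

\subsection{Tightness of Polynomials}\label{ss.tight}
We use Kurtz's criterion \cite[Theorem~3.8.6 and Remark~3.8.7]{EK86} in the following form. A uniformly bounded sequence of real c\`adl\`ag processes $Y^\eps$ is tight in the Skorohod space if there are constants $c_\eps(h)$ such that
\begin{equation}\label{kurtz}
\E\big[(Y^\eps_{t+s}-Y^\eps_t)^2\,\big|\,\CF_t\big]\le c_\eps(h)\ \ \mbox{for $t\ge0$, $0\le s\le h$},\qquad\lim_{h\to0}\limsup_{\eps\to0}c_\eps(h)=0.
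\end{equation}
If the paths are continuous, the sequence is then tight in the closed subspace $C([0,\infty),\R)$.

\begin{proposition}[Tightness]\label{P:tight}
For every test function $f$, the processes $Y^\eps_t:=\la\CX^\eps_t,f\ra$ are tight in $C([0,\infty),\R)$.
\end{proposition}

\begin{proof}
Put $\omega_\eps(f,h):=\sup_{s\le h}\|T^\eps_sf-f\|_\eps$. By \eqref{product} and \eqref{onetime}, for $s\le h$,
\begin{align*}
\E\big[(Y^\eps_{t+s}-Y^\eps_t)^2\,\big|\,\CF_t\big]
&=\la\CX^\eps_t,T^\eps_s(f\otimes f)-f\otimes f\ra-2Y^\eps_t\la\CX^\eps_t,T^\eps_sf-f\ra\\
&\le\omega_\eps(f\otimes f,h)+2\|f\|_\eps\,\omega_\eps(f,h).
\end{align*}
The norms $\|f\|_\eps$ are bounded in $\eps$, and $f\otimes f$ is again a test function. So \eqref{kurtz} follows once we show that $\lim_{h\to0}\limsup_{\eps\to0}\omega_\eps(f,h)=0$ for every test function $f$.

Suppose that $f$ vanishes for $\ux\notin K:=[-M,M]^n$, and let $w_f$ be its modulus of continuity in the maximum norm. For $s\le h\le\eta\le1$, put $\Delta(\ux):=\sup_{\uur}|f(\Xi^\eps_s)-f(\uur,\ux)|$, where $\Xi^\eps$ starts from $(\uur,\ux)$. Then $\|T^\eps_sf-f\|_\eps\le\E\int\Delta\,\dd\lambda_\eps^n$. For every realization of the walks,
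\[
\int\Delta\,\dd\lambda^n_\eps\le\|f\|_\infty\int\big(1_K(\ux+W^\eps_s)+1_K(\ux)\big)\,\lambda^n_\eps(\dd\ux)=2\|f\|_\infty\lambda^n_\eps(K).
\]
By Kolmogorov's maximal inequality, with probability at least $1-nh/\eta^2$ all $W^\eps_j$ stay in $[-\eta,\eta]$ up to time $h$. On this event $\Delta$ vanishes outside $K':=[-M-1,M+1]^n$. Let $K'_\eta$ be the set of $\ux\in K'$ having two coordinates within $2\eta$ of each other. On the same event, particles started from $\ux\in K'\setminus K'_\eta$ do not meet by time $h$. All their distances then grow by $2s$, and $\Delta(\ux)\le w_f(2\eta)$. Altogether,
\[
\omega_\eps(f,h)\le2\|f\|_\infty\Big(\frac{nh}{\eta^2}\,\lambda^n_\eps(K)+\lambda^n_\eps(K'_\eta)\Big)+w_f(2\eta)\,\lambda^n_\eps(K').
\]
Now let $\eps\to0$, then $h\to0$, and then $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:conv}}\label{ss.end}
We transfer the problem to $\R^\N$, check that the limit is continuous, and transfer back.

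\step{Step 1 (Coordinates on the state space).}
For each $n$, choose a countable subset of $C_c(\BS_n)$ that determines vague convergence. List all these test functions as $f_1,f_2,\dots$, and define the continuous map
\[
\iota:\U^\R\to\R^\N,\qquad\iota(\CX):=(\la\CX,f_m\ra)_{m\in\N}.
\]
Suppose that $\iota(\CX_k)\to\iota(\CX)$. Then $\nu_n^{\CX_k}\to\nu_n^\CX$ vaguely for every $n$. The marks have distribution $(\nu_1^{\CX_k})^{\otimes n}$ under $\nu_n^{\CX_k}$, so the total masses in \eqref{topology} converge as well. Vague convergence together with convergence of the total mass is weak convergence, and hence $\CX_k\to\CX$. Thus $\iota$ is a homeomorphism onto its image.

By Proposition~\ref{P:tight}, the processes $\iota(\CX^\eps)$ are tight in $C([0,\infty),\R^\N)=C([0,\infty),\R)^\N$. By Proposition~\ref{P:fdd}, they converge in law to a continuous process $Y$ with the finite-dimensional distributions of $\iota(\CX^0)$.

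\step{Step 2 (Continuity of the limit).}
Fix a realization for which (W2) and (W3) hold, and let $t_k\to t>0$. The set $A_t\cap\bigcap_kA_{t_k}$ has countable complement. Take $x\ne y$ in this set, and choose $s\in(0,t)$ later than the coalescence time of $\hat f_{(x,t)}$ and $\hat f_{(y,t)}$. By (W3), for large $k$ the paths from $(x,t_k)$ and $(y,t_k)$ agree with these two paths on $(-\infty,s]$. Then \eqref{rt} gives
\[
r_{t_k}(x,y)=r_t(x,y)+2(t_k-t).
\]
By dominated convergence in \eqref{polyCS}, $\iota(\CX^0)$ is continuous on $(0,\infty)$.

Since $Y$ is continuous at $0$, almost surely $\iota(\CX^0_t)\to\iota(\CX^0_0)$ as $t\downarrow0$ through the rationals. With continuity on $(0,\infty)$, this gives continuity at $0$. So $\CX^0$ has continuous paths in $\U^\R$, and $\iota(\CX^0)$ has the law of $Y$.

\step{Step 3 (Return to the state space).}
Locally uniform convergence of continuous paths depends only on the topology of the target space. Hence $\iota$ identifies $C([0,\infty),\U^\R)$ with a topological subspace of $C([0,\infty),\R^\N)$. Each closed set $\Gamma$ of the former is the trace of a closed set $\Gamma'$ of the latter, and therefore
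\[
\limsup_{\eps\to0}\P(\CX^\eps\in\Gamma)=\limsup_{\eps\to0}\P(\iota(\CX^\eps)\in\Gamma')\le\P(\iota(\CX^0)\in\Gamma')=\P(\CX^0\in\Gamma).
\]
By the portmanteau theorem, $\CX^\eps\Rightarrow\CX^0$ in $C([0,\infty),\U^\R)$. \qed

\appendix

\section{The Brownian web}\label{A:web}
The backward Brownian web $\wh\CW$ is a random compact set of paths running backward in time, with at least one path starting from each point of $\R^2$. We use the following properties; \cite{SSS17} is a survey.
\begin{itemize}
\item[(W1)] From each of finitely many deterministic points there is almost surely exactly one path, and these paths are coalescing Brownian motions \cite[Theorem~2.1]{FINR04}.
\item[(W2)] Almost surely, for every $t$, there are only countably many $x$ such that more than one path starts at $(x,t)$ \cite[Proposition~2.4]{TW98}, \cite[Theorems~3.11--3.14]{FINR06}.
\item[(W3)] Almost surely the following holds. Let $x\in A_t$, and let $\hat f_k\in\wh\CW$ start at points that converge to $(x,t)$. Then for every $s<t$ we have $\hat f_k=\hat f_{(x,t)}$ on $(-\infty,s]$ for all large $k$.
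\end{itemize}
In (W3), compactness of $\wh\CW$ and uniqueness of the path from $(x,t)$ give $\hat f_k\to\hat f_{(x,t)}$. By \cite[Lemma~3.4]{SS08}, when paths of the web converge, their times of coalescence with the limit path tend to its starting time.

\section{A hitting estimate for delayed coalescence}\label{A:hit}
Let $D$ be the difference of two independent rate one walks with kernel $\bar a$, with $D_0=z$ under $\P_z$. Call a point of an independent Poisson process of rate $2\gamma$ an {\em arrow} if $D$ is zero at that time. Let $\zeta$ be the first arrow.

\begin{lemma}[Waiting time for an arrow]\label{L:hit}
There is a constant $C$, depending only on $a$, such that for all $z\in\Z$ and $t\ge1$,
\[
\P_z(\zeta>t)\le C\,\frac{\gamma^{-1}+|z|}{\sqrt t}.
\]
\end{lemma}

\begin{proof}
We have $\E_0[e^{iuD_s}]=e^{-s\chi(u)}$ with $\chi(u):=2\sum_va(0,v)(1-\cos vu)\le\sigma^2u^2$. As $u\to0$, $\chi(u)/u^2\to\sigma^2$, and by irreducibility $\chi$ has no zero with $0<|u|\le\pi$. So $\chi(u)\ge cu^2$ on $[-\pi,\pi]$ for some $c>0$. By Fourier inversion,
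\[
G(z):=\int_0^\infty e^{-s/t}\,\P_z(D_s=0)\,\dd s=\frac1{2\pi}\int_{-\pi}^\pi\frac{\cos zu}{t^{-1}+\chi(u)}\,\dd u .
\]
Consequently
\[
G(0)-G(z)\le\frac1{2\pi c}\int_\R\frac{1-\cos zu}{u^2}\,\dd u=\frac{|z|}{2c},\qquad G(0)\ge\frac{\sqrt t}{\pi(1+\sigma^2)},
\]
where for the second bound we integrate over $|u|\le t^{-1/2}$ only.

The expected sum of $e^{-s/t}$ over all arrows $s$ is $2\gamma G(z)$. Splitting off the first arrow and using the strong Markov property, we find $2\gamma G(z)=\E_z[e^{-\zeta/t}]\,(1+2\gamma G(0))$. Hence
\[
(1-e^{-1})\,\P_z(\zeta>t)\le1-\E_z[e^{-\zeta/t}]=\frac{1+2\gamma(G(0)-G(z))}{1+2\gamma G(0)}\le\frac{\gamma^{-1}+|z|/c}{2G(0)},
\]
and the lower bound on $G(0)$ completes the proof.
\end{proof}

\end{document}
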